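\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{A direct proof of the extension property of a compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Curi proved in Constructive Set Theory that a compactification $k$ of a locale is the least one along which a certain class $\CC_k$ of maps with compact regular codomain can be extended, and that the order of compactifications is the inclusion order of these classes. His proof rebuilds the compactification as a locale of round ideals. This article gives a direct proof. The extension is written down in the given compactification, and it is shown to preserve joins by applying compactness to a single ideal. No auxiliary locale is constructed, and no interpolation property is invoked. The argument is choice-free and takes place in CZF without Subset Collection.
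\end{abstract}

\keywords{Compactifications, locales, extension of continuous maps, Constructive Set Theory.}
\subjclass{06D22, 54D35, 54C20, 03F65}

\maketitle

\section*{Introduction}
The Stone-\v{C}ech compactification is determined by the maps that extend to it. The main result of Curi's article \cite[Corollary 4.9]{Cu} says that the same holds for every compactification $k:L\to K$ of a locale. From $k$ one generates a relation $\lhd_k$ on a sublattice of $L$, and this relation singles out a class $\CC_k$ of maps from $L$ to compact regular locales. Every member of $\CC_k$ extends uniquely along $k$, and $k$ is the least compactification with this property. Moreover, $k_1\leq k_2$ exactly when $\CC_{k_1}\subseteq\CC_{k_2}$. These results are obtained without excluded middle, choice, Powerset or unrestricted Separation.

The proof in \cite{Cu} adapts Banaschewski's theory of strong inclusions \cite{B90}. It shows that $\lhd_k$ is a strong inclusion, that its round ideals form a compact regular locale, that the maps in $\CC_k$ extend to this locale, and finally that this locale is isomorphic to $K$. This takes Lemmas 2.1, 3.3, 4.1, 4.2, 4.4, 4.7 and Theorems 4.3, 4.8 of that article. Round ideals also underlie the treatment of proximity morphisms by Bezhanishvili and Harding \cite{BeH}. For spaces, the corresponding facts go back to Smirnov \cite{Sm} and to Taimanov's extension theorem (\cite{Ta}, \cite[Theorem 3.2.1]{En}), whose usual proof depends on points and on classical logic.

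In this article the extension of $f:L\to M$ is defined on $K$ itself, and the representation by round ideals is dropped altogether. The proof rests on one observation, which for spaces reads as follows: given an open set $w$ of $K$, the open sets $x$ of $M$ such that the closure in $K$ of $f^{-1}(x)$ lies in $w$ form an ideal. Compactness, applied to this ideal, yields in one step that the extension preserves all joins. Of $k$, this uses only density. It remains to compare the hypothesis of this argument with the definition of $\CC_k$. The comparison shows that $\CC_k$ consists precisely of the maps that extend, and the statements on minimality and order follow at once.

Several ingredients have earlier sources. Joining the values of a meet-preserving map over the elements well inside a given one is a familiar device in the theory of proximity morphisms and of Cauchy filters \cite{dV,BP96,BeH}, and our formula for the extension is the counterpart in $K$ of the one in \cite[Theorem 4.3]{Cu}. The relation $\sqsubset_k$ below is a variant of the strong inclusion that \cite{B90} defines from the right adjoint of a compactification. The induction in Lemma \ref{induction} follows \cite[Lemma 4.7]{Cu}, with an invariant that does not require the preservation of pseudocomplements. Point-free extension by continuity has also been studied by Banaschewski and Hong \cite{BaH}. Theorem \ref{dense} is a localic form of Taimanov's theorem, and no priority is claimed for its statement. The contribution is the short proof, which relies on none of the results just mentioned.

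Section \ref{prelim} fixes the setting and proves two standard facts. Section \ref{extension} contains the extension argument, and Section \ref{compactifications} derives Curi's characterization. The Appendix checks that every join taken is the join of a set. The existence of compactifications of strongly regular locales, a separate result of \cite{Cu}, is neither used nor reproved.

\section{Constructive sets and locales}\label{prelim}
We work in $\CZF^-$, that is, Constructive Zermelo-Fraenkel set theory \cite{AR} without Subset Collection. This is a subsystem of the theory used in \cite{Cu}, and the definitions below are those of that article.

A \emph{locale} $L$ is a partially ordered class with finite meets and joins of subsets, in which binary meets distribute over joins, together with a \emph{basis}: a set $B_L\subseteq L$ such that, for each $x\in L$, the class $D_x=\{b\in B_L:b\leq x\}$ is a set with join $x$. A \emph{map} $f:L\to M$ is given by a class function $f^-:M\to L$ that preserves finite meets and joins of subsets. It is determined by the restriction of $f^-$ to $B_M$, which is a set, so one may speak of classes of maps. The map $f$ is \emph{dense} if $f^-(a)=0$ implies $a=0$, and an \emph{embedding} if $f^-$ is onto.

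The \emph{pseudocomplement} $y^*$ is the largest element whose meet with $y$ is $0$. One has $y\leq y^{**}$ and $(x\vee y)^*=x^*\wedge y^*$. We write $y\prec x$ ($y$ is \emph{well inside} $x$) if $y^*\vee x=1$. By distributivity,
\begin{equation}\label{cut}
z\wedge t=0\quad\text{and}\quad t\vee x=1\quad\text{imply}\quad z\leq x.
\end{equation}
In particular, $y\prec x$ implies $y\leq x$. Distributivity also shows that $y\prec x$ and $y'\prec x'$ imply $y\wedge y'\prec x\wedge x'$ and $y\vee y'\prec x\vee x'$. Clearly $0\prec 0$ and $1\prec 1$. Every map $f$ satisfies $f^-(y^*)\leq f^-(y)^*$, so $f^-$ preserves $\prec$.

A locale $M$ is \emph{compact} if every subset of $B_M$ with join $1$ has a finite (that is, finitely enumerable) subset with join $1$. It is \emph{regular} if $a=\bigvee\{b\in B_M:b\prec a\}$ for all $a\in B_M$, and hence for all $a\in M$. By an \emph{ideal} we mean a downward closed subclass that contains $0$ and is closed under binary joins.

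\begin{lem}\label{standard}
Let $M$ be a regular locale.

$i.$ If $g,h:X\to M$ are maps with $g^-(a)\leq h^-(a)$ for all $a\in M$, then $g=h$.

$ii.$ Let $M$ also be compact, let $U$ be a subset of $M$, and let $y\prec\bigvee U$. Then $y$ belongs to every ideal $I$ that contains the set
$$S=\{c\in B_M:(\exists b\in B_M)(\exists a\in U)\ c\prec b\prec a\}.$$
\end{lem}

\begin{proof}
$i.$ Let $b\prec a$. Then $h^-(b)\wedge g^-(b^*)\leq h^-(b\wedge b^*)=0$ and $g^-(b^*)\vee g^-(a)=1$, so $h^-(b)\leq g^-(a)$ by (\ref{cut}). Taking the join over the basic $b\prec a$ gives $h^-(a)\leq g^-(a)$.

$ii.$ Regularity, used twice, gives $\bigvee S=\bigvee U$. So $D_{y^*}\cup S$ has join $1$, as does some finite subset $F$ of it. For $e\in F$, either $y\wedge e=0$ or $e\in S$, and in both cases $y\wedge e\in I$. Hence $y=\bigvee_{e\in F}(y\wedge e)\in I$.
\end{proof}

\section{Extension along a dense map}\label{extension}
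For a map $k:L\to K$ and $p\in L$, put $k_*(p)=\bigvee\{u\in B_K:k^-(u)\leq p\}$. Then, for all $u\in K$,
$$k^-(u)\leq p\iff u\leq k_*(p).$$
Thus $k_*$ is right adjoint to $k^-$, and so it is monotone and preserves finite meets. If $k$ is dense, then $k_*(0)=0$. For $p,q\in L$, define
$$p\sqsubset_k q\iff k_*(p^*)\vee k_*(q)=1.$$
When $L$ is a subspace of a space $K$, this says that $p$ and $L\setminus q$ have disjoint closures in $K$.

\begin{thm}\label{dense}
Let $k:L\to K$ be a dense map, and let $f:L\to M$ be a map with $M$ compact and regular. Assume that $y\prec x$ in $M$ implies $f^-(y)\sqsubset_k f^-(x)$. Then there is exactly one map $g:K\to M$ with $g\circ k=f$:
\[
\xymatrix{
L \ar[r]^{k} \ar[dr]_{f} & K \ar@{-->}[d]^{g} \\
 & M
}
\]
\end{thm}

\begin{proof}
For $x\in M$, put
$$r(x)=k_*(f^-(x)),\qquad n(x)=k_*(f^-(x)^*).$$
Then $r$ preserves finite meets, and $n$ reverses the order and takes finite joins to meets. By density, $r(x)\wedge n(x)=k_*(0)=0$. The assumption says that $n(y)\vee r(x)=1$ whenever $y\prec x$. Define a monotone function $g^-:M\to K$ by
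$$g^-(a)=\bigvee\{r(b):b\in B_M,\ b\prec a\}.$$
We claim that, for every subset $U$ of $M$ and every $y\in M$,
\begin{equation}\label{key}
y\prec\bigvee U\quad\text{implies}\quad r(y)\leq\bigvee_{a\in U}g^-(a).
\end{equation}
Let $w=\bigvee_{a\in U}g^-(a)$. By the properties of $n$ and distributivity,
$$I=\{x\in M:n(x)\vee w=1\}$$
is an ideal. If $c\prec b\prec a$ with $b\in B_M$ and $a\in U$, then $n(c)\vee r(b)=1$ and $r(b)\leq w$, so $c\in I$. Lemma \ref{standard}, $ii$, now gives $n(y)\vee w=1$. Since $r(y)\wedge n(y)=0$, we get $r(y)\leq w$ by (\ref{cut}), as claimed.

By (\ref{key}) and monotonicity, $g^-$ preserves joins. Taking $U=\{a\}$ in (\ref{key}), we see that $r(y)\leq g^-(a)$ for every $y\prec a$, basic or not. Hence $1=r(1)\leq g^-(1)$, and for $b\prec a$, $b'\prec a'$,
$$r(b)\wedge r(b')=r(b\wedge b')\leq g^-(a\wedge a').$$
Joining over the basic $b,b'$ gives $g^-(a)\wedge g^-(a')\leq g^-(a\wedge a')$. So $g^-$ preserves finite meets too, and defines a map $g:K\to M$.

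For $b\prec a$ we have $k^-(r(b))\leq f^-(b)\leq f^-(a)$. Thus $k^-(g^-(a))\leq f^-(a)$, and $g\circ k=f$ by Lemma \ref{standard}, $i$. If also $h\circ k=f$, then $h^-(b)\leq r(b)$ for all $b$, by adjointness. Joining over the basic $b\prec a$ gives $h^-(a)\leq g^-(a)$, and $h=g$ by the same lemma.
\end{proof}

\section{The maps that extend to a compactification}\label{compactifications}
A \emph{compactification} of $L$ is a dense embedding $k:L\to K$ with $K$ compact and regular. For compactifications $k,k'$ of $L$, one writes $k\leq k'$ if $k=h\circ k'$ for some map $h$.

We recall the definition of $\CC_k$ from \cite[Section 4]{Cu}. Take a basis $B_K$ of $K$ that is closed under finite meets, finite joins and pseudocomplements; any basis can be enlarged to such a one (see the Appendix). Let $P_k$ be the closure of $\{k^-(u):u\in B_K\}$ under the same operations in $L$. Let $\lhd_k$ be the least relation $\lhd$ on $P_k$ that satisfies the following rules:
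\begin{itemize}
\item[0.] $k^-(u)\lhd k^-(v)$ for all $u,v\in B_K$ with $u\prec v$;
\item[1.] $0\lhd 0$ and $1\lhd 1$;
\item[2.] $p'\leq p\lhd q\leq q'$ implies $p'\lhd q'$;
\item[3.] $p\lhd q$ and $p\lhd q'$ imply $p\lhd q\wedge q'$;
\item[4.] $p\lhd q$ and $p'\lhd q$ imply $p\vee p'\lhd q$;
\item[5.] $p\lhd q$ implies $q^*\lhd p^*$.
\end{itemize}
Then $\CC_k$ is the class of maps $f:L\to M$, with $M$ compact and regular, such that whenever $y\prec x$ in $M$ there are $p,q\in P_k$ with
$$f^-(y)\leq p\lhd_k q\leq f^-(x).$$

\begin{lem}\label{induction}
The relation $\sqsubset_k$ satisfies rules $0$ to $5$ on the whole of $L$. Consequently, $p\lhd_k q$ implies $p\sqsubset_k q$.
\end{lem}

\begin{proof}
Rule 0 holds because $u^*\leq k_*(k^-(u)^*)$ and $v\leq k_*(k^-(v))$, by adjointness. Rule 1 holds because $k_*(1)=1$, and rule 2 because $k_*$ is monotone. Rules 3 and 4 follow by distributivity from
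$$k_*(q\wedge q')=k_*(q)\wedge k_*(q'),\qquad k_*((p\vee p')^*)=k_*(p^*)\wedge k_*(p'^*).$$
Rule 5 follows from $k_*(q)\leq k_*(q^{**})$. The restriction of $\sqsubset_k$ to $P_k$ therefore satisfies the rules, and so contains $\lhd_k$.
\end{proof}

\begin{thm}\label{exact}
Let $k:L\to K$ be a compactification, and let $f:L\to M$ be a map with $M$ compact and regular. Then $f\in\CC_k$ if and only if $f=g\circ k$ for some map $g:K\to M$. In this case $g$ is unique.
\end{thm}

\begin{proof}
If $f\in\CC_k$ and $y\prec x$, then $f^-(y)\sqsubset_k f^-(x)$ by Lemma \ref{induction}. So Theorem \ref{dense} provides a unique $g$.

Conversely, let $f=g\circ k$ and $y\prec x$, so that $g^-(y)\prec g^-(x)$. Since $B_K$ is closed under finite joins,
$$I=\{z\in K:(\exists u,v\in B_K)\ z\leq u\prec v\leq g^-(x)\}$$
is an ideal of $K$. It contains every basic $c$ such that $c\prec b\prec g^-(x)$ for some basic $b$. By Lemma \ref{standard}, $ii$, with $U=\{g^-(x)\}$, it contains $g^-(y)$. Thus $g^-(y)\leq u\prec v\leq g^-(x)$ for some $u,v\in B_K$. Applying $k^-$ and rule 0, we obtain $f^-(y)\leq k^-(u)\lhd_k k^-(v)\leq f^-(x)$.
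\end{proof}

In particular, $\CC_k$ does not depend on the basis $B_K$. We can now prove \cite[Corollary 4.9]{Cu}, together with the description of the order that accompanies it. The hypothesis made there that $L$ is strongly regular is not needed.

\begin{cor}[Curi]\label{main}
Let $k:L\to K$ and $k':L\to K'$ be compactifications of a locale $L$.

$i.$ For each $f:L\to M$ in $\CC_k$ there is exactly one map $g:K\to M$ with $g\circ k=f$.

$ii.$ The compactification $k$ is the least with this property: if every member of $\CC_k$ factors through $k'$, then $k\leq k'$.

$iii.$ $k\leq k'$ if and only if $\CC_k\subseteq\CC_{k'}$.
\end{cor}

\begin{proof}
Part $i$ is contained in Theorem \ref{exact}. That theorem also gives $k\in\CC_k$, since $k=\mathrm{id}_K\circ k$, and $ii$ follows. If $k=h\circ k'$, every map that factors through $k$ factors through $k'$, so $\CC_k\subseteq\CC_{k'}$ by Theorem \ref{exact}. If $\CC_k\subseteq\CC_{k'}$, then $k\in\CC_{k'}$, so $k$ factors through $k'$.
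\end{proof}

We close with two remarks on the scope of Theorem \ref{dense}. First, its assumption is equivalent to Taimanov's condition that disjoint closed sets of $M$ have preimages with disjoint closures in $K$. In the notation of the proof, that condition reads: $a\vee b=1$ implies $r(a)\vee r(b)=1$. It implies the assumption because $r(y^*)\leq n(y)$, and it holds whenever an extension $g$ exists because $g^-(a)\leq r(a)$.

Second, Theorem \ref{dense} also gives the extension property of round ideals in \cite[Theorem 4.3]{Cu}. There $P$ is a subset of $L$ closed under finite meets, finite joins and pseudocomplements, and $\lhd$ is an interpolative relation on $P$ that is contained in $\prec$ and satisfies rules 1 to 5. The map $\mu$ from $L$ to the locale of round ideals of $P$, given by $\mu^-(J)=\bigvee J$, is dense. So it is enough to see that $p\lhd q$ implies $p\sqsubset_\mu q$. Take $p\lhd s\lhd t\lhd q$. Then $s^*\lhd p^*$ and $s^*\vee t=1$, so the round ideals $\{z\in P:z\lhd p^*\}$ and $\{z\in P:z\lhd q\}$ have join $P$. They lie below $\mu_*(p^*)$ and $\mu_*(q)$ respectively, whence $p\sqsubset_\mu q$.

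\section{Appendix: set existence}
The system $\CZF^-$ has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Infinity, Set Induction, Restricted Separation and Strong Collection. The last of these implies Replacement. We indicate why they suffice for the constructions above.

Let $(x_j)$ and $(y_j)$ be families of elements of a locale, indexed by a set $J$. By Replacement, the functions $j\mapsto D_{x_j}$ and $j\mapsto D_{y_j}$ are sets. Hence
$$\{j\in J:x_j\leq y_j\}=\{j\in J:D_{x_j}\subseteq D_{y_j}\}$$
is a set, by Restricted Separation. This justifies the joins that define $k_*(p)$ and $y^*=\bigvee\{b\in B_L:b\wedge y\leq 0\}$. As $y\prec x$ is the inequality $1\leq y^*\vee x$, it also shows that the restriction of $\prec$ to a product of two sets is a set. So the class $S$ in Lemma \ref{standard} is a set, and $g^-(a)$ is the join of a set.

For the same reason, a subset of a locale that contains a basis is a basis. The closure of a set $A$ under finite meets, finite joins and pseudocomplements is a set: it is the union of the sequence defined recursively by
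$$A_0=A\cup\{0,1\},\qquad A_{m+1}=A_m\cup\{x\wedge y,\ x\vee y,\ x^*:x,y\in A_m\}.$$
This provides the basis $B_K$ and the lattice $P_k$ of Section \ref{compactifications}.

The relation $\lhd_k$ exists as a class by the class inductive definition theorem of $\CZF^-$ \cite{AR}: for every class $\Phi$ of pairs there is a least class $A$ such that $(a,X)\in\Phi$ and $X\subseteq A$ imply $a\in A$. The proofs never require $\lhd_k$, $\sqsubset_k$ or the ideals $I$ to be sets. Corollary \ref{main} therefore needs neither a regular extension axiom nor the Relation Reflection Scheme.

\end{document}
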